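\documentclass[10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem,cite}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}{W^{s,p}_0(\Omega)}
\newcommand{\wt}{\widetilde W^{s,p}(\Omega)}
\newcommand{\fpl}{(-\Delta)_p^s\,}
\newcommand{\ds}{{\rm d}_\Omega^s}
\newcommand{\cs}{C^0_s(\overline\Omega)}
\newcommand{\ic}{{\rm int}(C^0_s(\overline\Omega)_+)}
\newenvironment{enumroman}{\begin{enumerate}[label=$(\roman*)$]}{\end{enumerate}}

\title[Extremal and nodal solutions by a single truncation]{Extremal and nodal solutions for the fractional $p$-Laplacian by a single truncation}
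\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frassu and Iannizzotto on the smallest positive and the biggest negative solution of a Dirichlet problem for the fractional $p$-Laplacian, and on the nodal solution between them. Above the infimum of all positive solutions we replace the reaction with its running minimum. The smallest positive solution then results from one minimization, and the nodal solution is a mountain pass point of the same truncated problem. For the extremal solutions, no upper bound on the slope of the reaction at the origin is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\noindent
If an elliptic problem has a smallest positive and a biggest negative solution, any other nontrivial solution between the two changes sign. Dancer and Du \cite{DD} used this observation to find nodal solutions for the Laplacian, and their method was carried over to the $p$-Laplacian in \cite{CP,CM,FP}. Frassu and Iannizzotto \cite{FI} applied it to the nonlocal problem
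\begin{equation}\label{p}
\begin{cases}
\fpl u=f(x,u) & \text{in $\Omega$}\\
u=0 & \text{in $\Omega^c$.}
\end{cases}
\end{equation}
We work in their setting: $N>1$, $p\ge2$, $0<s<1$, $ps<N$, the domain $\Omega\subset\R^N$ is bounded and of class $C^{1,1}$, and $f$ is a subcritical Carath\'eodory function. Their main result \cite[Theorem 4.1]{FI} gives the two extremal constant sign solutions when the energy is coercive and, near $t=0$, the quotient $f(x,t)/(|t|^{p-2}t)$ is bounded and stays above the first eigenvalue. If it stays above the second eigenvalue, there is also a nodal solution \cite[Theorem 5.1]{FI}.
\vskip2pt
\noindent
Since $f(x,\cdot)$ is merely continuous, monotone iteration is not available. The proof in \cite{FI} first shows that the minimum of two supersolutions is a supersolution. With the theory of pseudomonotone operators, it is then shown that the solutions in a sub-supersolution interval form a nonempty, directed, compact set, which therefore has a least element. The smallest positive solution is a limit of such least elements, and a weighted eigenvalue problem shows that the limit is not zero. The same scheme is described in the later survey \cite[Section 4]{I}. The nodal solution requires in addition the equivalence of Sobolev and H\"older local minimizers \cite{IMS3}, an approximation of paths in a weighted H\"older space, and the second deformation theorem.
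\vskip2pt
\noindent
Here we prove both theorems without any of these steps. Let $b$ be the pointwise infimum of all positive solutions, and for $t>b(x)$ replace $f(x,t)$ with
\[\min_{b(x)\le\tau\le t}f(x,\tau).\]
By weak comparison, a solution of the new problem lies below all positive solutions of \eqref{p} at once, hence below $b$, where the reaction was not changed. If it is positive, it must be $b$ itself. We need to know nothing about $b$ except measurability and a positive lower bound, and the latter follows from weak comparison as well (Theorem \ref{main}). After the symmetric change for $t<0$, both extremal solutions are local minimizers of one functional, and direct estimates in $\w$ give a mountain pass point of negative energy (Theorem \ref{nod}). Like \cite{FI}, we quote boundary regularity and Hopf's lemma, which account for the boundary behavior asserted in the statements. For the nodal solution we also quote the mountain pass theorem and the minimax formula for the second eigenvalue.
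\vskip2pt
\noindent
Several ingredients have earlier sources. Taking the infimum of a family of supersolutions is Perron's idea. Truncations adapted to finitely many sub- or supersolutions are classical, see \cite{CLM,DH,LS}. The running minimum is a version of that device for arbitrary families, which we have not seen elsewhere. The lower bound on $b$ is an instance of Serrin's sweeping principle (see \cite{S}). The three-piece path in Section \ref{sec5} is the one used in \cite{CM,FP,FI}. There we also adapt two ideas from the study of the Fu\v{c}ik spectrum in \cite{CFG}: local minimality is derived from the small measure of the set where a function has the wrong sign, and a critical point is found in each component of a sublevel set.
\vskip2pt
\noindent
Section \ref{sec2} contains the background results. In Section \ref{sec3} we introduce the truncation and, as a by-product, recover the extremality result \cite[Theorem 3.5]{FI}. Section \ref{sec4} deals with constant sign solutions, and Section \ref{sec5} with the nodal one.
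\vskip4pt
\noindent
{\bf Notation:} We write $t\wedge\tau=\min\{t,\tau\}$, $t\vee\tau=\max\{t,\tau\}$, and $t^\pm=(\pm t)\vee0$. Relations between functions, and conditions involving $x\in\Omega$, are meant a.e. The norm of $L^r(\Omega)$ is $\|\cdot\|_r$, the Lebesgue measure of $E$ is $|E|$, and $C$ stands for various positive constants.

\section{Preliminaries}\label{sec2}

\noindent
Let $d\nu=|x-y|^{-N-ps}\,dx\,dy$. The space $\w$ consists of those $u\in L^p(\R^N)$ which vanish in $\Omega^c=\R^N\setminus\Omega$ and satisfy
\[\|u\|^p=\iint_{\R^N\times\R^N}|u(x)-u(y)|^p\,d\nu<\infty.\]
It is uniformly convex and embeds into $L^r(\Omega)$ for $1\le r\le p^*_s=Np/(N-ps)$, compactly if $r<p^*_s$ (see \cite{DPV}). The identity $|t-\tau|=|t^+-\tau^+|+|t^--\tau^-|$ gives
\begin{equation}\label{pm}
\|u\|^p\ge\|u^+\|^p+\|u^-\|^p
\end{equation}
and, by dominated convergence, the continuity of the maps $u\mapsto u^\pm$ in $\w$. The derivative of $\|u\|^p/p$ is the fractional $p$-Laplacian:
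\[\langle\fpl u,\varphi\rangle=\iint_{\R^N\times\R^N}j(u(x)-u(y))\,(\varphi(x)-\varphi(y))\,d\nu,\qquad j(t)=|t|^{p-2}t.\]
By \cite[Lemma 2.3]{IMS1}, this formula defines a continuous linear functional of $\varphi\in\w$ for all $u$ in the larger space $\wt$. The latter consists of the functions $u\in L^p_{\rm loc}(\R^N)$ which are of class $W^{s,p}$ in a neighborhood of $\overline\Omega$ and satisfy $|u|^{p-1}(1+|x|)^{-N-ps}\in L^1(\R^N)$. Such functions lie in $L^{p^*_s}(\Omega)$. (This larger space is needed only for Theorem \ref{int}.)
\vskip2pt
\noindent
Our main tool is the usual weak comparison principle (cf.\ \cite[Lemma 9]{LL}):

\begin{lemma}\label{wc}
Let $u,v\in\wt$ satisfy $u\le v$ in $\Omega^c$. Then $(u-v)^+\in\w$. If moreover
\[\langle\fpl u-\fpl v,(u-v)^+\rangle\le0,\]
then $u\le v$ in $\Omega$.
\end{lemma}
\begin{proof}
Set $z=u-v$. The function $z^+$ is of class $W^{s,p}$ near $\overline\Omega$ and vanishes in $\Omega^c$, so $z^+\in\w$. Since $j$ is strictly increasing, $j(u(x)-u(y))-j(v(x)-v(y))$ has the sign of $z(x)-z(y)$. Hence its product with $z^+(x)-z^+(y)$ is positive unless $z^+(x)=z^+(y)$. The assumption forces $z^+$ to be constant in $\R^N$, that is, $z^+=0$.
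\end{proof}

\noindent
The following hypothesis is in force throughout:
\begin{itemize}[leftmargin=1cm]
\item[${\bf H}_0$] $f:\Omega\times\R\to\R$ is Carath\'eodory, and $|f(x,t)|\le c_0(1+|t|^{q-1})$ for some $c_0>0$, $q\in(p,p^*_s)$.
\end{itemize}
A function $u\in\wt$ is a {\em supersolution} of \eqref{p} if $u\ge0$ in $\Omega^c$ and $\langle\fpl u,\varphi\rangle\ge\int_\Omega f(x,u)\varphi\,dx$ for all nonnegative $\varphi\in\w$. Reversing both inequalities defines {\em subsolutions}, and a {\em solution} is an element of $\w$ which is both. A solution $u\ne0$ is called {\em positive} if $u\ge0$, {\em negative} if $u\le0$, and {\em nodal} otherwise.
\vskip2pt
\noindent
Let ${\rm d}_\Omega={\rm dist}(\cdot,\Omega^c)$. We denote by $\cs$ the space of all $u\in C^0(\overline\Omega)$ such that $u/\ds$ extends continuously to $\overline\Omega$, with norm $\|u/\ds\|_\infty$. The interior of its positive cone is
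\[\ic=\Big\{u\in\cs:\ \inf_\Omega\frac{u}{\ds}>0\Big\}.\]
We quote the results on regularity and on the boundary behavior of supersolutions:

\begin{lemma}\label{reg}
{\rm\cite[Lemma 2.1]{IMS3}, \cite[Theorem 1.1]{IMS2}} Under ${\bf H}_0$, every solution of \eqref{p} belongs to $\cs$.
\end{lemma}

\begin{lemma}\label{hopf}
{\rm\cite[Theorem 1.5]{DQ}, \cite[Theorem 2.6]{IMP}} Let $u\in\w\cap\cs$ satisfy $u\ge0$, $u\ne0$, and $\fpl u\ge-Cu^{p-1}$ weakly in $\Omega$. Then $u\in\ic$.
\end{lemma}

\noindent
The first eigenvalue $\lambda_1=\min\{\|u\|^p:\,u\in\w,\ \|u\|_p=1\}>0$ is attained at a function $\hat u_1\ge0$. It solves $\fpl\hat u_1=\lambda_1\hat u_1^{p-1}$, so $\hat u_1\in\ic$ by the two lemmas above. The second eigenvalue $\lambda_2>\lambda_1$ is given by
\begin{equation}\label{l2}
\lambda_2=\inf_\gamma\max_{t\in[0,1]}\|\gamma(t)\|^p,
\end{equation}
where $\gamma$ ranges over the continuous paths from $\hat u_1$ to $-\hat u_1$ in $\{u\in\w:\,\|u\|_p=1\}$, see \cite[Theorem 5.3]{BP}.
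\vskip2pt
\noindent
Finally, let $g$ be a Carath\'eodory function such that
\begin{equation}\label{gr}
|g(x,t)|\le h(x)+C|t|^{q-1},\qquad h\in L^{q'}(\Omega).
\end{equation}
By the {\em energy} of $g$ we mean the functional
\[\Psi(u)=\frac{\|u\|^p}{p}-\int_\Omega G(x,u)\,dx,\qquad G(x,t)=\int_0^tg(x,\tau)\,d\tau.\]
It is of class $C^1$ in $\w$, and its critical points are the solutions of $\fpl u=g(x,u)$. The integral term is continuous in $L^q(\Omega)$. So $\Psi$ is sequentially weakly lower semicontinuous, and it has a global minimizer whenever it is coercive.

\section{Truncation outside an order interval}\label{sec3}

\noindent
Let $a,b:\Omega\to[-\infty,\infty]$ be measurable, with $a\le b$ and $a^+,b^-\in L^q(\Omega)$. The {\em truncation of $f$ outside $[a,b]$} is
\begin{equation}\label{g}
g(x,t)=\begin{cases}
\displaystyle\max_{t\le\tau\le a(x)}f(x,\tau) & \text{if $t<a(x)$}\\[6pt]
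f(x,t) & \text{if $a(x)\le t\le b(x)$}\\[2pt]
\displaystyle\min_{b(x)\le\tau\le t}f(x,\tau) & \text{if $t>b(x)$.}
\end{cases}
\end{equation}
Note that $a$ and $b$ need not be sub- or supersolutions, or even Sobolev functions.

\begin{lemma}\label{tr}
The function $g$ is Carath\'eodory and satisfies \eqref{gr}. If $v$ is a critical point of its energy, then:
\begin{enumroman}
\item\label{tr1} $v\le u$ for every supersolution $u$ of \eqref{p} such that $u\ge b$ in $\Omega$;
\item\label{tr2} $v\ge u$ for every subsolution $u$ of \eqref{p} such that $u\le a$ in $\Omega$.
\end{enumroman}
\end{lemma}
\begin{proof}
Let $\pi(x,t)=(t\vee a(x))\wedge b(x)$. The extrema in \eqref{g} are those of $f(x,(1-\sigma)t+\sigma\pi(x,t))$ over $\sigma\in[0,1]$. They are continuous in $t$, they equal $f(x,t)$ when $a(x)\le t\le b(x)$, and they are measurable in $x$ because rational $\sigma$ suffice. So $g$ is Carath\'eodory. The bound \eqref{gr} follows from ${\bf H}_0$ and $|\pi(x,t)|\le|t|+a^+(x)+b^-(x)$.
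\vskip2pt
\noindent
Let $u$ be as in \ref{tr1}. Wherever $v>u$ we have $u(x)\in[b(x),v(x)]$, hence $g(x,v)\le f(x,u)$. Therefore
\[\langle\fpl v-\fpl u,(v-u)^+\rangle\le\int_\Omega\big(g(x,v)-f(x,u)\big)(v-u)^+\,dx\le0,\]
and $v\le u$ by Lemma \ref{wc}. The proof of \ref{tr2} is symmetric.
\end{proof}

\noindent
We will apply this to the pointwise infimum or supremum of a set $\mathcal S$ of solutions, with $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$. By Lemma \ref{reg}, $\mathcal S$ lies in the separable space $C^0(\overline\Omega)$, and $\inf\mathcal S$ is also the infimum of a countable dense subset of $\mathcal S$. Thus $\inf\mathcal S$ is measurable, and a function which lies a.e.\ below each element of $\mathcal S$ lies a.e.\ below $\inf\mathcal S$. The analogous facts hold for $\sup\mathcal S$.
\vskip2pt
\noindent
A first consequence is \cite[Theorem 3.5]{FI}, which is not used in the following sections:

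\begin{theorem}\label{int}
Let ${\bf H}_0$ hold, and let $\underline u$ be a subsolution and $\overline u$ a supersolution of \eqref{p}, with $\underline u\le\overline u$. Then the set $\mathcal S$ of solutions $u$ with $\underline u\le u\le\overline u$ has a smallest and a biggest element.
\end{theorem}
\begin{proof}
Take $a=\underline u$ and $b=\overline u\wedge\inf\mathcal S$ in \eqref{g}, and set $h=c_0(1+|a|^{q-1}+|b|^{q-1})\in L^{q'}(\Omega)$. We have $g(x,t)\le h(x)$ for $t\ge0$: indeed, either $t>b(x)$ and $g(x,t)\le f(x,b(x))$, or $g(x,t)$ is a value of $f(x,\cdot)$ on $[0,b(x)]$. Likewise $g(x,t)\ge-h(x)$ for $t\le0$. So $G(x,t)\le h(x)|t|$, and the energy of $g$ is coercive. Let $v$ be a minimizer. By Lemma \ref{tr}, $v$ lies above $\underline u$, below $\overline u$, and below every element of $\mathcal S$. Thus $a\le v\le b$, so $g(x,v)=f(x,v)$ and $v=\min\mathcal S$. The biggest element is obtained with $a=\underline u\vee\sup\mathcal S$ and $b=\overline u$.
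\end{proof}

\section{Smallest positive and biggest negative solutions}\label{sec4}

\noindent
Set $F(x,t)=\int_0^tf(x,\tau)\,d\tau$. In this section we assume:
\begin{itemize}[leftmargin=1cm]
\item[${\bf H}_1$] $f$ satisfies ${\bf H}_0$ and, uniformly for a.e.\ $x\in\Omega$,
\begin{enumroman}
\item\label{h1} $\displaystyle\limsup_{|t|\to\infty}\frac{F(x,t)}{|t|^p}<\frac{\lambda_1}{p}$;
\item\label{h2} $\displaystyle\liminf_{t\to0}\frac{f(x,t)}{|t|^{p-2}t}>\lambda_1$.
\end{enumroman}
\end{itemize}
These are the hypotheses of \cite[Theorem 4.1]{FI}, except that the quotient in \ref{h2} need not be bounded from above. They are invariant under the change $f(x,t)\mapsto-f(x,-t)$, so every argument for positive solutions has a counterpart for negative ones. By \ref{h2} we can fix $\mu>\lambda_1$ and $\delta>0$ such that
\begin{equation}\label{mu}
f(x,t)t\ge\mu|t|^p\quad\text{for $|t|\le\delta$.}
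\end{equation}
It follows that $f(x,0)=0$ and, using ${\bf H}_0$ for $t>\delta$, that
\begin{equation}\label{low}
f(x,t)\ge-Ct^{q-1}\quad\text{for $t\ge0$.}
\end{equation}
We set $e=\delta\hat u_1/\|\hat u_1\|_\infty$, so that $0<e\le\delta$ in $\Omega$.

\begin{lemma}\label{sw}
Let ${\bf H}_1$ hold. Then every positive solution $u$ of \eqref{p} satisfies $u\in\ic$ and $u\ge e$.
\end{lemma}
\begin{proof}
By Lemma \ref{reg} we have $u\in\cs$. In particular $u$ is bounded, so \eqref{low} and Lemma \ref{hopf} give $u\in\ic$. Hence the largest $\theta\in[0,1]$ with $\theta e\le u$ is positive. Suppose $\theta<1$, and pick $\sigma\in(\theta,1]$ with $\lambda_1\sigma^{p-1}\le\mu\theta^{p-1}$. On the set $\{u<\sigma e\}$ we have $u\le\delta$, so there
\[f(x,u)\ge\mu u^{p-1}\ge\mu(\theta e)^{p-1}\ge\lambda_1(\sigma e)^{p-1}.\]
Since $\fpl(\sigma e)=\lambda_1(\sigma e)^{p-1}$, Lemma \ref{wc} yields $\sigma e\le u$. This contradicts the maximality of $\theta$.
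\end{proof}

\noindent
We can now prove the main result:

\begin{theorem}\label{main}
Let ${\bf H}_1$ hold. Then the positive solutions of \eqref{p} have a smallest element $u_+\in\ic$, and the negative solutions have a biggest element $u_-\in-\ic$.
\end{theorem}
\begin{proof}
Let $\mathcal S_+$ and $\mathcal S_-$ be the sets of positive and of negative solutions, which at this stage may be empty. Let $g$ be the truncation \eqref{g} with
\[a=\sup\mathcal S_-,\qquad b=\inf\mathcal S_+.\]
By Lemma \ref{sw} and its counterpart we have $a\le-e$ and $b\ge e$. Also, $g\le f$ for $t\ge0$ and $g\ge f$ for $t\le0$. Hence
\begin{equation}\label{gf}
g(x,t)=f(x,t)\ \text{ for $|t|\le e(x)$,}\qquad G(x,t)\le F(x,t)\ \text{ for $t\in\R$.}
\end{equation}
Let $\Psi$ be the energy of $g$, and let
\[\Psi_\pm(u)=\frac{\|u\|^p}{p}-\int_\Omega G(x,\pm u^\pm)\,dx\]
be the energies of $g(x,\pm t^\pm)$. By ${\bf H}_0$ and ${\bf H}_1$ \ref{h1} there is $\lambda\in(0,\lambda_1)$ such that $G(x,t)\le F(x,t)\le\lambda|t|^p/p+C$. So all three functionals are bounded below by $(1-\lambda/\lambda_1)\|u\|^p/p-C$, and are coercive. Applying Lemma \ref{tr} to each element of $\mathcal S_+$ and of $\mathcal S_-$, we get
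\begin{equation}\label{crit}
\Psi'(v)=0\quad\Longrightarrow\quad a\le v\le b\ \text{ and $v$ solves \eqref{p}.}
\end{equation}
Now let $v\ne0$ be any critical point of $\Psi_+$. Since $\langle\fpl v,v^-\rangle=\int_\Omega g(x,v^+)v^-\,dx=0$, Lemma \ref{wc} gives $v\ge0$. So $v$ is a critical point of $\Psi$, and by \eqref{crit} we have $v\in\mathcal S_+$ and $v\le\inf\mathcal S_+$. That is,
\begin{equation}\label{uni}
\Psi_+'(v)=0,\ v\ne0\quad\Longrightarrow\quad v=b=\min\mathcal S_+.
\end{equation}
A global minimizer $u_+$ of $\Psi_+$ is such a point, because by \eqref{mu} and \eqref{gf}
\[\Psi_+(u_+)\le\Psi_+(e)\le\frac{\lambda_1-\mu}{p}\,\|e\|_p^p<0.\]
Thus $u_+=\min\mathcal S_+$, and $u_+\in\ic$ by Lemma \ref{sw}. In the same way, a global minimizer $u_-$ of $\Psi_-$ satisfies $u_-=a=\max\mathcal S_-$ and $u_-\in-\ic$.
\end{proof}

\begin{remark}
In \cite[Remark 4.2]{FI} it is asked whether the upper bound on $f(x,t)/(|t|^{p-2}t)$ near the origin can be dropped. Theorem \ref{main} shows that it can. For a class of reactions containing a concave power, extremal solutions were obtained in \cite{IL} by comparison with auxiliary problems.
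\end{remark}

\section{A nodal solution}\label{sec5}

\noindent
We now adopt the hypotheses of \cite[Theorem 5.1]{FI}:
\begin{itemize}[leftmargin=1cm]
\item[${\bf H}_2$] $f$ satisfies ${\bf H}_1$ and, uniformly for a.e.\ $x\in\Omega$,
\[\lambda_2<\liminf_{t\to0}\frac{f(x,t)}{|t|^{p-2}t}\le\limsup_{t\to0}\frac{f(x,t)}{|t|^{p-2}t}<\infty.\]
\end{itemize}
A $C^1$-functional $J$ on a Banach space satisfies (PS) if every sequence along which $J$ is bounded and $J'\to0$ has a convergent subsequence. We use the mountain pass theorem in the following form:

\begin{lemma}\label{mp}
{\rm\cite[Theorem 1]{PS}, \cite{GP}} Let $J$ be a $C^1$-functional on a Banach space satisfying {\rm(PS)}, with two distinct local minimizers $u_0$, $u_1$. Then $J$ has a critical point, different from $u_0$ and $u_1$, at the level $\inf_\gamma\max_{t\in[0,1]}J(\gamma(t))$, where $\gamma$ ranges over the continuous paths from $u_0$ to $u_1$.
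\end{lemma}

\noindent
The second assertion below takes the place of the deformation argument of \cite{FI}:

\begin{lemma}\label{cc}
Let $J$ be the energy of a Carath\'eodory function satisfying \eqref{gr}, and let $J$ be coercive. Then $J$ satisfies {\rm(PS)}, and every path component of $\{J<0\}$ contains a critical point of $J$.
\end{lemma}
\begin{proof}
If $J(u_n)$ is bounded above, then up to a subsequence $u_n\rightharpoonup u$ in $\w$ and $u_n\to u$ in $L^q(\Omega)$. If also $J'(u_n)\to0$, then convexity and \eqref{gr} give
\[\|u_n\|^p-\|u\|^p\le p\,\langle\fpl u_n,u_n-u\rangle\to0.\]
By uniform convexity $u_n\to u$ in $\w$, which proves (PS).
\vskip2pt
\noindent
Next let $U$ be a path component of the open set $\{J<0\}$, so that $U$ is open. Take $u_n\in U$ with $J(u_n)\to m=\inf_UJ<0$, and a limit $u$ as above. Then $J(u)\le m$. The first term of $J$ is convex and the second is continuous in $L^q(\Omega)$, so uniformly for $t\in[0,1]$
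\[J((1-t)u_n+tu)\le(1-t)J(u_n)+tJ(u)+o(1)\le m+o(1).\]
Thus for large $n$ the segment from $u_n$ to $u$ lies in $\{J<0\}$. Hence $u$ belongs to $U$ and minimizes $J$ there, so $J'(u)=0$.
\end{proof}

\begin{theorem}\label{nod}
Let ${\bf H}_2$ hold. Then, besides the extremal solutions $u_\pm\in\pm\ic$ of Theorem \ref{main}, problem \eqref{p} has a nodal solution $\tilde u\in\cs$ with $u_-\le\tilde u\le u_+$.
\end{theorem}
\begin{proof}
We choose $\mu>\lambda_2$ in \eqref{mu} and keep the notation of the proof of Theorem \ref{main}, so that $a=u_-$ and $b=u_+$. We first note that for all $t\in\R$
\begin{equation}\label{G}
\frac{\mu}{p}\big(|t|\wedge e(x)\big)^p-C|t|^q\le G(x,t)\le C|t|^p.
\end{equation}
By symmetry it suffices to consider $t\ge0$. We have $g(x,t)\ge\mu t^{p-1}$ for $t\le e(x)$, by \eqref{mu} and \eqref{gf}. For any $t\ge0$, $g(x,t)$ is a value of $f(x,\cdot)$ on $[0,t]$, so $g(x,t)\ge-Ct^{q-1}$ by \eqref{low}. Finally $g(x,t)\le f(x,t\wedge u_+(x))\le Ct^{p-1}$, by ${\bf H}_2$ and the boundedness of $u_+$. Integration gives \eqref{G}.
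\vskip4pt
\noindent
{\em Step 1: $u_\pm$ are local minimizers of $\Psi$ in $\w$.} Recall that $u_+$ minimizes $\Psi_+$ and that $\Psi_+(u_+)=\Psi(u_+)$. By \eqref{pm}, \eqref{G}, and the H\"older and Sobolev inequalities, for all $v\in\w$
\[\Psi(v)\ge\Psi_+(v^+)+\frac{\|v^-\|^p}{p}-C\|v^-\|_p^p\ge\Psi(u_+)+\Big(\frac1p-C\,|\{v<0\}|^{\frac{ps}{N}}\Big)\|v^-\|^p.\]
If $v\to u_+$ in $\w$, then $v\to u_+$ in measure. Since $u_+>0$ in $\Omega$, this implies $|\{v<0\}|\to0$. So $\Psi(v)\ge\Psi(u_+)$ for $v$ near $u_+$. The argument for $u_-$ is symmetric.
\vskip4pt
\noindent
{\em Step 2: for some $\eps>0$, a path in $\{\Psi<0\}$ joins $\eps\hat u_1$ to $-\eps\hat u_1$.} By \eqref{l2} there is a path from $\hat u_1$ to $-\hat u_1$ such that $\|v\|^p<\mu\|v\|_p^p$ for all $v$ in its image $K$. By \eqref{G},
\[\frac{p}{\eps^p}\,\Psi(\eps v)\le R_\eps(v):=\|v\|^p-\mu\,\Big\||v|\wedge\frac{e}{\eps}\Big\|_p^p+C\eps^{q-p}\|v\|_q^q.\]
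Each $R_\eps$ is continuous in $\w$. As $\eps\downarrow0$, $R_\eps(v)$ decreases to $\|v\|^p-\mu\|v\|_p^p$ by monotone convergence. So the open sets $\{R_\eps<0\}$ are nested and cover the compact set $K$. One of them contains $K$, and for that $\eps$ we have $\Psi<0$ on $\eps K$.
\vskip4pt
\noindent
{\em Step 3: paths in $\{\Psi<0\}$ join $\pm\eps\hat u_1$ to $u_\pm$.} We have $\Psi_+(\eps\hat u_1)=\Psi(\eps\hat u_1)<0$. By Lemma \ref{cc}, the path component of $\eps\hat u_1$ in $\{\Psi_+<0\}$ contains a critical point of $\Psi_+$, which is $u_+$ by \eqref{uni}. Let $\gamma$ be a path from $\eps\hat u_1$ to $u_+$ in this component. Then $t\mapsto\gamma(t)^+$ is a path with the same endpoints, and by \eqref{pm}
\[\Psi(\gamma(t)^+)\le\Psi_+(\gamma(t))<0.\]
The path from $-\eps\hat u_1$ to $u_-$ is obtained in the same way from $\Psi_-$.
\vskip4pt
\noindent
{\em Conclusion.} The local minimizers $u_+$ and $u_-$ are joined by a path on which $\Psi<0$, and $\Psi$ satisfies (PS) by Lemma \ref{cc}. Lemma \ref{mp} gives a critical point $\tilde u\ne u_\pm$ of $\Psi$ with $\Psi(\tilde u)<0$, so $\tilde u\ne0$. By \eqref{crit}, $\tilde u$ solves \eqref{p} and $u_-\le\tilde u\le u_+$, and by Lemma \ref{reg} we have $\tilde u\in\cs$. If $\tilde u$ had constant sign, extremality would force $\tilde u=u_+$ or $\tilde u=u_-$. Hence $\tilde u$ is nodal.
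\end{proof}

\begin{remark}
The restriction $p\ge2$ enters only through Lemma \ref{reg}. That lemma is now known for $1<p<2$ as well (see \cite{IM} and \cite[Section 4]{I}), so the proofs above apply unchanged for all $p>1$ with $ps<N$.
\end{remark}

\end{document}
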